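\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{dfnIntro}[thmIntro]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Bdd}{{\mathcal{B}}}
\newcommand{\Cpct}{{\mathcal{K}}}
\newcommand{\sa}{{\mathrm{sa}}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of the characterizations of nowhere scattered C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L30, 46L80.}

\begin{document}

%==========================================================================================
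\begin{abstract}
Thiel and Vilalta characterized nowhere scattered \ca{s} through ideal-quotients, Haar unitaries, and divisibility in the Cuntz semigroup.
We give a short proof of their theorem, for arbitrary \ca{s}, from textbook results.

The main step shows that a generic self-adjoint element of such an algebra has atomless distribution with respect to a given positive functional.
Atoms are split in a von Neumann algebra, and the Kaplansky density theorem carries the splitting back to the \ca.
\end{abstract}

\maketitle

%==========================================================================================
\section{Introduction}

A nonzero projection $p$ in a \ca{} $A$ is called a \emph{minimal open projection} if $pAp=\CC p$.
Algebras that have such a projection in every nonzero quotient are called \emph{scattered}.
Thiel and Vilalta \cite{TV} studied the opposite extreme:

\begin{dfnIntro}
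One calls $A$ \emph{nowhere scattered} if, for every ideal $I\subseteq A$, the algebra $A/I$ has no minimal open projections.
\end{dfnIntro}

This note gives a simpler proof of their main theorem.
No separability or unitality is assumed.
Where a condition below has several versions, each version on its own is equivalent to~(1).
The terms are explained in the sections that use them.

\begin{thmIntro}[{\ref{prp:basic}, \ref{prp:Haar}, \ref{prp:div}}]
\label{thmMain}
For a \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}
\item
$A$ is nowhere scattered;
\item
all quotients of $A$ are antiliminal;
\item
all elementary (all scattered, all type~$\mathrm{I}$) ideal-quotients of $A$ are zero;
\item
hereditary sub-\ca{s} of $A$ have no irreducible representations of dimension one (of finite dimension);
\item
all positive functionals (all pure states) on $A$ are nowhere scattered;
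\item
whenever $\varphi$ is a pure state on $A$ and $I\subseteq A$ is an ideal, $\widetilde{I}$ contains a Haar unitary for $\varphi$ ($I$ contains a masa on whose spectrum $\varphi$ induces a diffuse measure of total mass $\|\varphi|_I\|$);
\item
whenever $\varphi$ is a positive functional on $A$ and $B\subseteq A$ is a hereditary sub-\ca, $\widetilde{B}$ contains a Haar unitary for $\varphi$ ($B$ contains a masa on whose spectrum $\varphi$ induces a diffuse measure of total mass $\|\varphi|_B\|$);
\item
all elements of $\Cu(A)$ are weakly $(2,\omega)$-divisible;
\item
all elements of $\Cu(A)$ are weakly $(k,\omega)$-divisible, for all $k\geq 2$.
\end{enumerate}
\end{thmIntro}

The substance of the theorem is that~(1) implies~(7) and~(9).
We obtain~(7) from the next result, which also shows that the required elements are abundant.

\begin{thmIntro}[\ref{prp:generic}]
\label{thmGeneric}
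Let $\varphi$ be a positive functional on a nowhere scattered \ca{} $B$.
Then the self-adjoint elements whose distribution with respect to $\varphi$ has no atoms form a dense $G_\delta$-subset of $B_\sa$.
\end{thmIntro}

In \cite{TV}, condition~(7) is deduced from \cite[Theorem~4.11]{Thi}.
The proof of that theorem shows that the values of $\varphi$ on open projections have no gaps, builds a path of open projections by repeated approximate interpolation, and recovers a positive element from the path.
None of these steps is needed here.
Having only small atoms is an open condition for the \emph{strong} operator topology on bounded sets.
It is therefore enough to perturb a given element inside the GNS von Neumann algebra, where one can simply cut its spectral projections into small pieces.

For~(9), the proof in \cite{TV} introduces an axiom (O8) for Cuntz semigroups, verifies it by lifting orthogonal elements, and combines it with the axioms (O5) and (O6).
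A shorter route, also pointed out in \cite{TV}, is \cite[Theorem~5.3(iii)]{RR}, which rests on Glimm's lemma and the projectivity of cones over matrix algebras.
We keep the outline of Robert and R{\o}rdam, but replace these two ingredients by one explicit product, so that no relations have to be lifted.
As in the usual proof of Glimm's lemma, the factors come from Kadison's transitivity theorem.

Several other ideas are borrowed.
For commutative algebras, shrinking atoms by small perturbations goes back to Dykema, Haagerup and R{\o}rdam \cite[Proposition~4.1(i)]{DHR}, and Theorem~\ref{thmGeneric} is a noncommutative counterpart of their argument.
Excluding eigenvalues by Baire category and strong convergence is familiar from Simon's work \cite{Sim}.
Passing from an atomless distribution to a Haar unitary is standard; see, for instance, \cite[Lemma~2.6]{ELN}.
Finally, Section~\ref{sec:basic} is only a slight rearrangement of the proof of \cite[Theorem~3.1]{TV}, included to keep the note self-contained.

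\subsection*{Terminology and notation}
Ideals are closed and two-sided, irreducible representations are nonzero, and `masa' stands for maximal abelian sub-\ca.
We write $B_\sa$ and $B_+$ for the self-adjoint and the positive part of $B$, and $\widetilde{B}$ for its minimal unitization.
The bounded and the compact operators on $H$ are denoted by $\Bdd(H)$ and $\Cpct(H)$, and $\Cpct:=\Cpct(\ell^2)$.
Measures are finite Radon measures, and a measure is \emph{diffuse} if it vanishes on all points.

%==========================================================================================
\section{Ideal-quotients and irreducible representations}
\label{sec:basic}

This section treats conditions (1)--(4) of Theorem~\ref{thmMain}.
We add a condition on compact operators, from which all the converse implications in later sections will follow.

\begin{pgr}
\label{pgr:basic}
An \emph{ideal-quotient} of $A$ is an algebra $J/I$ for ideals $I\subseteq J\subseteq A$.
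A positive element $b$ is \emph{abelian} if $\overline{bAb}$ is commutative.
One calls $A$ \emph{antiliminal} if $0$ is its only abelian element, \emph{type~$\mathrm{I}$} if no nonzero quotient is antiliminal, and \emph{elementary} if $A\cong\Cpct(H)$ for some $H$.
We use two standard facts.
\begin{enumerate}
\item[(a)]
If $\rho$ is an irreducible representation of a hereditary sub-\ca{} $B\subseteq A$, then $A$ has an irreducible representation $\pi$ with $\pi|_B=\rho\oplus 0$;
see \cite[II.6.4.11 and II.6.1.9]{Bla}.
\item[(b)]
If $\pi\colon A\to\Bdd(H)$ is irreducible and $\pi(A)$ contains a nonzero compact operator, then $\Cpct(H)\subseteq\pi(A)$;
see \cite[IV.1.2.5]{Bla}.
\end{enumerate}
\end{pgr}

\begin{thm}
\label{prp:basic}
For a \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}
\item
$A$ is nowhere scattered;
\item
all quotients of $A$ are antiliminal;
\item
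all type~$\mathrm{I}$ ideal-quotients of $A$ are zero;
\item
all scattered ideal-quotients of $A$ are zero;
\item
all elementary ideal-quotients of $A$ are zero;
\item
no irreducible representation $\pi\colon A\to\Bdd(H)$ satisfies $\Cpct(H)\subseteq\pi(A)$;
\item
hereditary sub-\ca{s} of $A$ have no irreducible representations of finite dimension;
\item
hereditary sub-\ca{s} of $A$ have no irreducible representations of dimension one.
\end{enumerate}
In particular, by~(7), nowhere scatteredness is inherited by hereditary sub-\ca{s}.
\end{thm}
\begin{proof}
A positive element of $J/I$ generates the same hereditary sub-\ca{} in $J/I$ as in $A/I$.
This gives `(2)$\Rightarrow$(3)' and, by considering a rank-one projection, `(1)$\Rightarrow$(5)'.
Minimal open projections are abelian, which gives `(2)$\Rightarrow$(1)' and `(3)$\Rightarrow$(4)'.
Elementary algebras are scattered, which gives `(4)$\Rightarrow$(5)'.
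It remains to lead from~(5) back to~(2).

If $\pi$ violates~(6), then $\pi^{-1}(\Cpct(H))/\ker\pi$ violates~(5).
If $\rho$ violates~(7), then the representation $\pi$ from~(a) has a nonzero finite-rank operator in its range, and so violates~(6) by~(b).
Trivially, (7) implies~(8).
Lastly, if $b\in A/I$ is nonzero and abelian, then $\overline{b(A/I)b}$ has a character.
So does its preimage in $A$, which is hereditary.
Thus, (8) implies~(2).
\end{proof}

%==========================================================================================
\section{Diffuse self-adjoint elements}
\label{sec:generic}

In this section we prove Theorem~\ref{thmGeneric}.
Lemma~\ref{prp:split} will split atoms in a von Neumann algebra, and Lemma~\ref{prp:closed} will let us return to the \ca.

\begin{pgr}
\label{pgr:GNS}
Fix a vector $\xi$ in a Hilbert space $H$.
For a self-adjoint $x\in\Bdd(H)$, we denote the spectral measure on $\RR$ and the mass of its largest atom by
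\[
\mu_x(E):=\langle 1_E(x)\xi,\xi\rangle, \andSep
m(x):=\max_{t\in\RR}\mu_x(\{t\}).
\]

Let $\varphi$ be a positive functional on a \ca{} $B$, with GNS triple $(\pi,H,\xi)$.
We extend $\pi$ unitally to $\widetilde{B}$.
Then $\langle\pi(\cdot)\xi,\xi\rangle$ is the canonical extension of $\varphi$ to $\widetilde{B}$.
We again denote it by $\varphi$, so that $\varphi(1)=\|\varphi\|$.
The \emph{distribution} of $a\in B_\sa$ is $\mu_a:=\mu_{\pi(a)}$.
It satisfies $\varphi(f(a))=\int f\,d\mu_a$ for continuous $f$.
We call $a$ \emph{diffuse for~$\varphi$} if $\mu_a$ is diffuse.
\end{pgr}

\begin{lma}
\label{prp:closed}
Let $\varepsilon>0$, and let $(x_\lambda)_\lambda$ be a bounded net of self-adjoint operators converging strongly to $x$.
If $m(x_\lambda)\geq\varepsilon$ for all $\lambda$, then $m(x)\geq\varepsilon$.
\end{lma}
\begin{proof}
Choose $t_\lambda$ with $\mu_{x_\lambda}(\{t_\lambda\})\geq\varepsilon$.
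Since $|t_\lambda|\leq\|x_\lambda\|$, we may pass to a subnet and assume that $t_\lambda\to t$.
Let $f\colon\RR\to[0,1]$ be continuous with $f(t)=1$.
Polynomial approximation shows that $f(x_\lambda)\to f(x)$ strongly, and so
\[
\int f\,d\mu_x
= \lim_\lambda\int f\,d\mu_{x_\lambda}
\geq \lim_\lambda \varepsilon f(t_\lambda)
= \varepsilon.
\]
Letting $f$ decrease to $1_{\{t\}}$, we get $\mu_x(\{t\})\geq\varepsilon$.
\end{proof}

\begin{lma}
\label{prp:split}
Let $M$ be a von Neumann algebra without nonzero finite-dimensional direct summands, let $\psi$ be a normal positive functional on $M$, and let $\varepsilon>0$.
Then $1$ is a finite sum of pairwise orthogonal projections $q_i\in M$ with $\psi(q_i)<\varepsilon$.
\end{lma}
\begin{proof}
Separating the atomic part, write $M\cong M_0\oplus\prod_\alpha\Bdd(H_\alpha)$, where $M_0$ has no minimal projections.
Each $H_\alpha$ is infinite-dimensional, hence isomorphic to $L^2([0,1])\otimes H_\alpha$.
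Thus $M$ has a unital von Neumann subalgebra $N\cong M_0\oplus\prod_\alpha L^\infty([0,1])$ without minimal projections.

A nonzero projection in $N$ splits into arbitrarily many nonzero projections, so it dominates a nonzero projection $q\in N$ with $\psi(q)<\varepsilon$.
A maximal orthogonal family of such projections therefore has sum $1$.
By normality, all but finitely many of its members can be merged into one projection on which $\psi$ is less than $\varepsilon$.
\end{proof}

We use the Kaplansky density theorem \cite[Theorem~4.3.3]{Mur} in the following form:
if $\pi$ is a nondegenerate representation of $B$, then every self-adjoint $w\in\pi(B)''$ is the strong limit of a net $(\pi(b_\lambda))_\lambda$ with $b_\lambda\in B_\sa$ and $\|b_\lambda\|\leq\|w\|$.
Here $\pi$ need not be faithful, since self-adjoint elements of $\pi(B)$ have self-adjoint lifts of the same norm.

\begin{thm}
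\label{prp:generic}
Let $\varphi$ be a positive functional on a nowhere scattered \ca{} $B$.
Then the elements that are diffuse for $\varphi$ form a dense $G_\delta$-subset of $B_\sa$.
\end{thm}
\begin{proof}
We may assume that $\varphi\neq 0$.
Let $(\pi,H,\xi)$ be its GNS triple, and set $M:=\pi(B)''$.
For $\varepsilon>0$, the set
\[
U_\varepsilon := \big\{ a\in B_\sa : m(\pi(a))<\varepsilon \big\}
\]
is open by Lemma~\ref{prp:closed}.
The set of diffuse elements is $\bigcap_n U_{1/n}$.
By Baire's theorem, it suffices to show that each $U_\varepsilon$ is dense.

Let $a\in B_\sa$ and $\delta>0$, and set $x:=\pi(a)$.
Since $\mu_x$ has only countably many atoms, we can choose $t_0<\ldots<t_n$, none of them an atom, with $t_0<-\|a\|$, $t_n>\|a\|$ and $t_j-t_{j-1}\leq\delta$.
Let $p_j\in M$ be the spectral projection of $x$ for the open interval $(t_{j-1},t_j)$.
Then $p:=p_1+\ldots+p_n$ satisfies $p\xi=\xi$.

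\textbf{Claim:} \emph{The algebra $p_jMp_j$ has no nonzero finite-dimensional direct summand.}

Set $e:=f(a)\in\widetilde{B}$, where $f$ is continuous, strictly positive on $(t_{j-1},t_j)$, and zero elsewhere.
Then $D:=\overline{eBe}$ is a hereditary sub-\ca{} of $B$ with $\pi(D)\subseteq p_jMp_j$.
Every nonzero central projection $z$ of $p_jMp_j$ thus gives a $*$-homomorphism
\[
D\to zMz, \quad d\mapsto z\pi(d).
\]
This map is nonzero: $\pi(e)^2$ lies in the strong closure of $\pi(D)$, and its range projection is $p_j\geq z$.
By Theorem~\ref{prp:basic}, $D$ has no finite-dimensional irreducible representations.
Hence $zMz$ is infinite-dimensional, which proves the claim.

By Lemma~\ref{prp:split}, each $p_j$ is a finite sum of orthogonal projections $q_{j,i}\in M$ with $\|q_{j,i}\xi\|^2<\varepsilon$.
Choose pairwise distinct numbers $s_{j,i}\in(t_{j-1},t_j)$, and set
\[
y := x(1-p)+\sum_{j,i}s_{j,i}q_{j,i} \in M.
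\]
Both $x$ and $y$ commute with each $p_j$, and both $xp_j$ and $yp_j$ lie between $t_{j-1}p_j$ and $t_jp_j$.
Hence $\|y-x\|\leq\delta$.
Since $\xi=\sum_{j,i}q_{j,i}\xi$, the measure $\mu_y$ consists of the masses $\|q_{j,i}\xi\|^2$ at the distinct points $s_{j,i}$.
Hence $m(y)<\varepsilon$.

Kaplansky's theorem, applied to $y-x$, gives $b_\lambda\in B_\sa$ with $\|b_\lambda\|\leq\delta$ such that $\pi(a+b_\lambda)\to y$ strongly.
By Lemma~\ref{prp:closed}, some $a+b_\lambda$ belongs to $U_\varepsilon$.
\end{proof}

%==========================================================================================
\section{Haar unitaries and masas}
\label{sec:Haar}

We now turn to conditions (5)--(7) of Theorem~\ref{thmMain}.
A single diffuse element provides both the Haar unitary and the masa.

\begin{pgr}
Let $\varphi$ be a positive functional on $A$.
It is \emph{nowhere scattered} if $\|\varphi|_I\|=\|\varphi|_J\|$ for every scattered ideal-quotient $J/I$.
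Given a sub-\ca{} $B\subseteq A$, a unitary $u\in\widetilde{B}$ is a \emph{Haar unitary} for $\varphi$ if the canonical extension of $\varphi|_B$ vanishes on $u^k$ for all integers $k\neq 0$.
We call a masa $C_0(X)\subseteq B$ \emph{diffuse for $\varphi$} if the measure on $X$ that represents $\varphi|_{C_0(X)}$ is diffuse and has total mass $\|\varphi|_B\|$.
\end{pgr}

\begin{lma}
\label{prp:fromElement}
Let $\varphi$ be a positive functional on a \ca{} $B$, and let $a\in B_\sa$ be diffuse for $\varphi$.
Then $\widetilde{B}$ contains a Haar unitary for $\varphi$, and every masa of $B$ that contains $a$ is diffuse for $\varphi$.
\end{lma}
\begin{proof}
The case $\varphi=0$ is trivial, so we may assume that $\varphi$ is a state.
The function $F(t):=\mu_a((-\infty,t])$ is continuous, and therefore pushes $\mu_a$ forward to Lebesgue measure on $[0,1]$.
Thus $u:=\exp(2\pi iF(a))\in\widetilde{B}$ satisfies $\varphi(u^k)=\int_0^1e^{2\pi iks}\,ds=0$ for $k\neq 0$.

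Let $C_0(X)$ be a masa containing $a$, and let $\nu$ be the measure on $X$ induced by $\varphi$.
For $g\in C_0(\RR\setminus\{0\})$, we have $\int g\circ a\,d\nu=\varphi(g(a))=\int g\,d\mu_a$.
Hence $\nu(a^{-1}(E))=\mu_a(E)$ for all Borel sets $E\subseteq\RR\setminus\{0\}$.
In particular, $\nu(\{a=t\})=0$ for $t\neq 0$, and $\nu(\{a\neq 0\})=1$.
As $\nu(X)\leq 1$, we get $\nu(X)=1$ and $\nu(\{a=0\})=0$.
So all level sets of $a$ are null, and $\nu$ is diffuse.
\end{proof}

\begin{thm}
\label{prp:Haar}
For a \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}
\item
$A$ is nowhere scattered;
\item
all positive functionals on $A$ are nowhere scattered;
\item
all pure states on $A$ are nowhere scattered;
\item
for all positive functionals $\varphi$ on $A$ and all hereditary sub-\ca{s} $B\subseteq A$, the algebra $\widetilde{B}$ contains a Haar unitary for $\varphi$;
\item
the same as~(4), for pure states and ideals only;
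\item
for all positive functionals $\varphi$ on $A$ and all hereditary sub-\ca{s} $B\subseteq A$, some masa of $B$ is diffuse for $\varphi$;
\item
the same as~(6), for pure states and ideals only.
\end{enumerate}
\end{thm}
\begin{proof}
Assume~(1).
By Theorem~\ref{prp:basic}, scattered ideal-quotients are zero, which gives~(2).
Every hereditary $B\subseteq A$ is nowhere scattered, so Theorem~\ref{prp:generic} and Lemma~\ref{prp:fromElement}, applied to $\varphi|_B$, give~(4) and~(6).
Conditions (3), (5) and~(7) are special cases of these.

Now assume that~(1) fails.
We show that (3), (5) and~(7) all fail.
By Theorem~\ref{prp:basic}, there is an irreducible representation $\pi\colon A\to\Bdd(H)$ with $\Cpct(H)\subseteq\pi(A)$.
Set $I:=\ker\pi$ and $J:=\pi^{-1}(\Cpct(H))$, and let $\varphi$ be the pure state given by a unit vector $\xi\in H$.
Then $J/I$ is scattered, $\varphi|_I=0$ and $\|\varphi|_J\|=1$.
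Thus, (3) fails.

Let $C\subseteq\widetilde{J}$ be any commutative sub-\ca.
The unital extension of $\pi|_J$ maps $C$ into $\Cpct(H)+\CC 1$.
By the spectral theorem for commuting compact normal operators, $H$ has an orthonormal basis $(\eta_\alpha)_\alpha$ of joint eigenvectors for $C$.
Hence
\[
\varphi|_C=\sum_\alpha|\langle\xi,\eta_\alpha\rangle|^2\chi_\alpha,
\]
where each $\chi_\alpha$ is a character of $C$ or zero.
The measure induced on the spectrum of $C$ is therefore concentrated on a countable set, and cannot be diffuse of mass one.
Taking for $C$ a masa of $J$, we see that~(7) fails.
A Haar unitary $u$ would induce normalized Lebesgue measure on the circle, by comparison of Fourier coefficients.
Taking $C=C^*(u)$, we see that~(5) fails.
\end{proof}

\begin{rmk}
Although Theorem~\ref{thmMain} does not require it, the method also covers the setting of \cite{Thi}, where only the functional is assumed to be nowhere scattered.
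Indeed, the hypothesis on $B$ in Theorem~\ref{prp:generic} was used only for the claim.
If the claim fails, take a minimal central projection $z$ of $p_jMp_j$ with $zMz$ finite-dimensional, and let $c$ be its central support in $M$.
Then $cM\cong\Bdd(H')$ for some $H'$, and $z=cp_j$ has finite rank.
So $\sigma:=c\pi(\cdot)$ is an irreducible representation of $B$ on $H'$, and $\sigma(D)$ contains a nonzero finite-rank operator.
For $I:=\ker\sigma$ and $J:=\sigma^{-1}(\Cpct(H'))$, the ideal-quotient $J/I$ is elementary.
The minimal central projection $c$ lies under the support of $\pi(J)$ and is orthogonal to that of $\pi(I)$.
Hence $\|\varphi|_J\|-\|\varphi|_I\|\geq\|c\xi\|^2$, which is positive because $\xi$ is cyclic.
Thus $\varphi$ is not nowhere scattered.
\end{rmk}

%==========================================================================================
\section{Weak divisibility in the Cuntz semigroup}
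\label{sec:div}

This section treats conditions (8) and~(9) of Theorem~\ref{thmMain}.
It is independent of Sections~\ref{sec:generic} and~\ref{sec:Haar}.

\begin{pgr}
\label{pgr:Cu}
For $a,b\in(A\otimes\Cpct)_+$, write $a\precsim b$ if $a$ is a norm limit of elements $rbr^*$.
Identifying $a$ and $b$ when $a\precsim b\precsim a$ yields the \emph{Cuntz semigroup} $\Cu(A)$.
Its elements $[a]$ are ordered by $\precsim$ and added by orthogonal sum.
We only need the following basic rules; see \cite[Section~2]{KR} for (a)--(c), and \cite{CEI, APT} for~(d).
\begin{enumerate}
\item[(a)]
If $a\leq b$, or more generally if $a\in\overline{b(A\otimes\Cpct)b}$, then $[a]\leq[b]$.
\item[(b)]
We have $[a+b]\leq[a]+[b]$, with equality if $ab=0$.
\item[(c)]
If $\|a-b\|<\varepsilon$, then $[(a-\varepsilon)_+]\leq[b]$.
\item[(d)]
The way-below relation $x'\ll[a]$ holds exactly when $x'\leq[(a-\varepsilon)_+]$ for some $\varepsilon>0$.
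\end{enumerate}
For $r_j,s_j\in A\otimes\Cpct$ and positive $b_j$, rules (a) and~(b) show that
\begin{equation}
\label{eq:sum}
c=\sum_{j=1}^n r_jb_js_j
\quad\text{implies}\quad
[c^*c]\leq[b_1]+\ldots+[b_n],
\end{equation}
since $c^*c\leq n\sum_j s_j^*(b_jr_j^*r_jb_j)s_j$.

Following \cite{RR}, an element $x\in\Cu(A)$ is \emph{weakly $(k,\omega)$-divisible} if each $x'\ll x$ is dominated by a finite sum $y_1+\ldots+y_n$ with $ky_j\leq x$ for all $j$.
\end{pgr}

Kadison's transitivity theorem \cite[Theorem~5.2.2]{Mur} says that, for an irreducible representation $\pi\colon B\to\Bdd(H)$, every (self-adjoint) operator in $\Bdd(H)$ agrees on a given finite-dimensional subspace with $\pi(b)$ for some (self-adjoint) $b\in B$.

\begin{lma}
\label{prp:product}
Let $a\in(A\otimes\Cpct)_+$, and assume that $B:=\overline{a(A\otimes\Cpct)a}$ has no finite-dimensional irreducible representations.
Then $[a]$ is weakly $(k,\omega)$-divisible for all $k\geq 2$.
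\end{lma}
\begin{proof}
Set $S:=\{b\in B_+ : k[b]\leq[a]\}$.
We first show that no irreducible representation $\pi\colon B\to\Bdd(H)$ vanishes on $S$.
Choose orthonormal vectors $\xi_0,\ldots,\xi_{k+1}\in H$, and then $h\in B_\sa$ and $v\in B$ with
\[
\pi(h)\xi_j=j\xi_j, \andSep
\pi(v)\xi_j=\xi_{j+1}
\]
for $j=0,\ldots,k$.
For $j=1,\ldots,k$, set $e_j:=f_j(h)$, where $f_j(t):=\max\{0,1-2|t-j|\}$.
These elements of $B_+$ are pairwise orthogonal, and $\pi(e_j)\xi_j=\xi_j$.
Consider
\[
c:=ve_kve_{k-1}\cdots ve_1v.
\]
Then $\pi(c)\xi_0=\xi_{k+1}$, so $\pi(c^*c)\neq 0$.
By~\eqref{eq:sum}, we have $[c^*c]\leq[e_j]$ for each $j$.
Hence
\[
k[c^*c]\leq[e_1]+\ldots+[e_k]=[e_1+\ldots+e_k]\leq[a],
\]
that is, $c^*c\in S$.

Every proper ideal of $B$ is annihilated by an irreducible representation, so $S$ generates $B$ as an ideal.
Given $x'\ll[a]$, choose $\varepsilon>0$ with $x'\leq[(a-\varepsilon)_+]$.
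Approximating $a^{1/2}$, we find $d=\sum_{j=1}^n r_jb_js_j$ with $b_j\in S$, $r_j,s_j\in B$ and $\|a-d^*d\|<\varepsilon$.
By~(c) and~\eqref{eq:sum}, we get $x'\leq[d^*d]\leq[b_1]+\ldots+[b_n]$, where $k[b_j]\leq[a]$ for all $j$.
\end{proof}

\begin{thm}
\label{prp:div}
For a \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}
\item
$A$ is nowhere scattered;
\item
all elements of $\Cu(A)$ are weakly $(2,\omega)$-divisible;
\item
all elements of $\Cu(A)$ are weakly $(k,\omega)$-divisible, for all $k\geq 2$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a rank-one projection $e\in\Cpct$, and assume~(1).
Up to unitary equivalence, an irreducible representation of $A\otimes\Cpct$ has the form $\pi\otimes\id$ with $\pi\colon A\to\Bdd(H)$ irreducible.
If its range contained $\Cpct(H\otimes\ell^2)$, then compressing by $1\otimes e$ would give $\Cpct(H)\subseteq\pi(A)$.
Thus condition~(6) of Theorem~\ref{prp:basic} passes from $A$ to $A\otimes\Cpct$.
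By condition~(7) of that theorem, Lemma~\ref{prp:product} applies to every $a\in(A\otimes\Cpct)_+$.
This proves~(3), which contains~(2).

Now assume that~(1) fails.
By Theorem~\ref{prp:basic}, there are a representation $\pi$ of $A$ and $a\in A_+$ such that $\pi(a)$ is a rank-one projection.
For $b\in(A\otimes\Cpct)_+$, let $\rk([b])\in\{0,1,\ldots,\infty\}$ be the rank of $(\pi\otimes\id)(b)$.
Since the operators of rank at most $n$ form a norm-closed set, $\rk$ is well defined and order-preserving on $\Cu(A)$.
It is also additive.
The elements $x:=[a\otimes e]$ and $x':=[(a\otimes e-\tfrac12)_+]$ satisfy $x'\ll x$ and $\rk(x')=\rk(x)=1$.
If $2y\leq x$, then $\rk(y)=0$, so no finite sum of such elements $y$ dominates $x'$.
Hence (2) fails.
\end{proof}

Together, Theorems~\ref{prp:basic}, \ref{prp:Haar} and~\ref{prp:div} prove Theorem~\ref{thmMain}.

%==========================================================================================
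\end{document}
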